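# Robust logics for approximate counting: closure, completeness and maximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Muñoz and Riveros proved that the class ΣQSO(Σ₁[FO]) lies in TotP, has an FPRAS for each of its functions, and is closed under sum, product and subtraction by one. We prove the same for a much larger syntactic class that also has a complete problem. It contains FP, SpanL, #CFG, #DNNF and the permanent. Every self-reducible problem with an FPRAS reduces to it by a randomized parsimonious reduction, and belongs to it if prBPP = prP. The main algorithmic step is an FPRAS for decomposable circuits with arbitrary approximable leaves. We also settle two questions of Arenas, Muñoz and Riveros. Contrary to their conjecture, ΣQSO(Σ₁) is closed under subtraction by one. And ΣQSO(Σ₁[FO]) has a complete problem if and only if FP = #P.

## 1. Introduction

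Structures are finite, nonempty and ordered, and tuples are ordered lexicographically. We use the quantitative logic QSO of [AMR]. In it a Boolean formula has value 0 or 1, and Σx, Πx and ΣX denote sums and products over elements or relations. The logic Σ₁[FO] is existential first-order logic in which any first-order formula without second-order variables may serve as an atom.

A *parsimonious reduction* from f to g is a polynomial-time map r with f(x) = g(r(x)). A *product reduction* allows f(x) = b(x)·g(r(x)) for an ℕ-valued b ∈ FP. A function f is in TotP if some nondeterministic polynomial-time machine has exactly f(x)+1 computation paths. An FPRAS estimates f(x) within relative error ε, with probability at least 3/4, in time poly(|x|, 1/ε). We write f ∸ t for max(f−t, 0).

### Previous results

We improve the following theorem.

> **Theorem** [AMR, §5.2]. ΣQSO(Σ₁[FO]) is closed under sum, multiplication and subtraction by one. It is contained in TotP, and each of its functions has an FPRAS.

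That paper leaves three questions about it.

1. Is the extension from Σ₁ to Σ₁[FO] needed? The authors conjecture that ΣQSO(Σ₁) is not closed under subtraction by one.
2. Does ΣQSO(Σ₁[FO]) have a natural complete problem under parsimonious reductions?
3. Is there a larger syntactic class whose functions all have an FPRAS? They single out #PerfectMatching, the 0/1 permanent, as missing.

The Horn class of [AMR] and the 2SAT class of [BCP] have natural complete problems, but they contain functions with no FPRAS unless NP = RP. The strongest general approximation results are these.

- The classes #Σ₁ and #RΣ₂ have FPRASs [SST].
- So does SpanL [ACJR1]. Achilleos and Chalki [AC] gave logics for SpanL and for TotP.
- Meel and de Colnet [MC] gave FPRASs for #CFG, counting the words of a given length in a context-free language, and for #DNNF, counting the models of a circuit in decomposable negation normal form.
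- Hecher and Lanzinger [HL] obtained FPRASs for the span functions of alternating logspace transducers with polynomial tree size.
- Word automata whose labels are approximable sets are treated in [ACJR2, MMC].

To my knowledge, none of these approximation results is known to cover the permanent, and questions 1 and 2 have remained open.

### New results

Section 4 defines syntactic fragments Dec(T) of QSO(LFP), where LFP is least fixed-point logic. The set T ⊆ {M, D} says whether *matching* and *dense* leaves are allowed. The corresponding model-counting problem #DC(T) is defined in Section 2. We write Dec for Dec({M, D}).

**Theorem 1 (a larger robust class).** For every T ⊆ {M, D}:

- **(a)** Dec(T) ⊆ TotP, and every function in Dec(T) has an FPRAS.
- **(b)** Dec(T) is closed under sum, product, Σx, Πx and parsimonious reductions. It is also closed under f ↦ f ∸ t for every polynomially bounded t ∈ FP.
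- **(c)** #DC(T) is complete for Dec(T) under parsimonious reductions. In particular, #DNNF is complete for Dec(∅).
- **(d)** Dec(T) strictly contains ΣQSO(Σ₁[FO]). It contains FP, #RΣ₂, SpanL, #CFG and the span functions of [HL]. If M ∈ T, it contains #PerfectMatching.

To state maximality, call f *hereditarily approximable*, written f ∈ HA, if two conditions hold:

- f(x) is the number of witnesses y ∈ {0,1}^{p(x)} of a polynomial-time predicate, where p ∈ FP is polynomially bounded;
- the number of witnesses for x with a given prefix u has an FPRAS, as a function of (x,u).

HA contains every problem that has an FPRAS and is self-reducible in the sense of [JVV]. Indeed, the prefix counts of such a problem are sums of polynomially many of its own values.

**Theorem 2 (maximality).** Dec ⊆ HA. Conversely, let f ∈ HA.

- **(a)** A randomized algorithm, given x and t, runs in time poly(|x|, t) and outputs an instance of #DC({D}). With probability at least 1−2⁻ᵗ, the instance has *exactly* f(x) solutions.
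- **(b)** f is definable in Dec({D}) with one built-in relation that depends only on the size of the structure.
- **(c)** If prBPP = prP, then f ∈ Dec({D}). Hence in that case Dec = HA.

Parts (a) and (b) are unconditional. The hypothesis of (c) is that promise problems in BPP can be solved deterministically in polynomial time. It holds if E requires circuits of exponential size [IW].

**Theorem 3 (the algorithm).** Model counting for decomposable circuits has an FPRAS whenever the leaves have polynomial-time membership and emptiness tests, an FPRAS, and an almost uniform sampler. For a smooth DNNF with s gates of fan-in at most two, the running time is Õ(s³ε⁻²).

For comparison, the bound in [MC] is O(n¹⁵m¹⁴ε⁻⁴) for logarithmic-depth circuits with n variables and m gates of unbounded fan-in. For those circuits s = O(m²).

**Theorem 4 (questions 1 and 2).** Let K be #Σ₁, ΣQSO(Σ₁) or ΣQSO(Σ₁[FO]).

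- **(a)** K is closed under subtraction by one.
- **(b)** K has a complete problem under parsimonious reductions if and only if FP = #P. The same holds for product reductions.

So the conjecture of [AMR] is false. Moreover, unless FP = #P, a complete problem can be added to their theorem only by changing the class.

## 2. Decomposable circuits

Fix a finite ordered set of Boolean variables. A *decomposable circuit* is a rooted acyclic graph of gates. Each gate q has a nonempty set of variables V_q, its *scope*, and denotes a set S_q ⊆ {0,1}^{V_q}.

- A *union gate* has an ordered pair of children p, p′ with V_p = V_{p′} = V_q. It denotes S_p ∪ S_{p′}.
- A *product gate* has children p, p′ whose scopes partition V_q. It denotes S_p × S_{p′}.
- A *leaf* carries a description of its set.

The *solutions* of a circuit C are the elements of the set at its root, and #C is their number. We use three types of leaves.

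- **Explicit.** S_q is empty or is a given singleton.
- **Matching (M).** V_q is the edge set of a given bipartite multigraph without isolated vertices. S_q is the set of its perfect matchings.
- **Dense (D).** |V_q| ≥ 2, and an arbitrary Boolean circuit B on V_q is given. S_q consists of the assignments that satisfy B or set the last two variables of V_q to 1.

The problem #DC(T) asks for #C when every leaf is explicit or has a type in T.

Circuits with explicit leaves are DNNFs. Conversely, a DNNF can be put in this form in polynomial time by eliminating constants and smoothing [Dar]. So #DC(∅) and #DNNF are parsimoniously equivalent.

All three leaf types satisfy the hypotheses of Theorem 3. For matching leaves, use the FPRAS and the almost uniform sampler of Jerrum, Sinclair and Vigoda [JSV]. Parallel edges are removed by replacing every edge with a path of length three. A dense leaf contains at least a quarter of its cube, so plain sampling suffices.

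**Lemma 5.** For instances of #DC(T), the following can be done in polynomial time. All circuits constructed are again instances of #DC(T).

1. Test membership in S_q and emptiness of S_q.
2. Given a prefix u, construct a circuit with the same root scope whose solutions are the solutions of C that begin with u.
3. Given C₁,…,C_k, construct circuits with Σᵢ #Cᵢ and Πᵢ #Cᵢ solutions.
4. Given t in unary, construct a circuit with #C ∸ t solutions.

*Proof.* (1) Evaluate from the leaves upward.

(2) Restrict each leaf to the assignments that agree with u. This commutes with unions and products, so it suffices to represent the restricted leaves. Factors with empty scope are omitted below.

An explicit leaf stays explicit.

In a dense leaf, u fixes an initial segment of the scope. If at least two variables remain free, the restriction is a singleton times a dense leaf. Otherwise it has at most two elements and is a union of explicit leaves.

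In a matching leaf, the restriction is empty if two edges fixed to 1 meet. Otherwise, fix to 0 all other edges that meet an edge fixed to 1. Delete all fixed edges and the vertices already matched. If an isolated vertex remains, the restriction is empty. If not, it is a singleton times a matching leaf.

(3) Make the variable sets disjoint, keeping the order within each. For the product, join the roots by product gates. For the sum, add variables z₁,…,z_k. Multiply Cᵢ by the singleton that sets zᵢ to 1 and every other variable outside Cᵢ to 0. Then take the union of these disjoint sets.

(4) Assume t ≥ 1. By (1) and (2), a depth-first search lists the first t solutions in lexicographic order. If there are fewer than t, output an empty leaf. Otherwise let w be the t-th. The later solutions are those that begin with w₁…w_{i−1}1 for some i with wᵢ = 0. Take the union of the circuits that (2) gives for these prefixes. ∎

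## 3. Proof of Theorem 3

The algorithm is a particle method with resampling. Overlaps are resolved by the first-set rule of Karp and Luby [KL]. The use of canonical derivations, and of substitution into them, follows [MC]. Expanding a second moment over the collisions of two lineages is a standard technique for particle methods [CDG]. The key step here is an injection that bounds the contribution of every set of collisions, including nested ones.

### The algorithm

If the root set S is empty, output 0. Otherwise replace each union gate that has an empty child by its other child, and discard the gates no longer below the root. Now every S_q is nonempty. Number the gates 1,…,s with children before parents, so that S = S_s. Put N = ⌈64s/ε²⌉.

An *item at q* is a pair (q,y) with y ∈ S_q. Its *children* are defined as follows.

- At a leaf it has none.
- At a product gate they are (p, y|V_p) and (p′, y|V_{p′}).
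- At a union gate its only child is (p,y) if y ∈ S_p, and (p′,y) otherwise.

For each leaf q, compute an integer estimate of |S_q| and write it as c_q|S_q|. Put c_q = 1 at the other gates. For now, treat the c_q as fixed numbers with |c_q−1| ≤ 1/N, and assume that all sampling is exact.

For q = 1,…,s in turn, we define random weights W(i) for the items i at q. First put

$$U(i)=c_q\prod_{j\text{ child of }i}W(j),\qquad Z_q=\sum_{i\text{ at }q}U(i).$$

Draw N items at q independently with probabilities U(i)/Z_q, and store them. Set

$$W(i)=\frac{Z_q}{N}\cdot(\text{number of draws equal to }i).$$

The output is Z = Z_s = Σ_{y∈S} W(s,y).

Only the numbers Z_q and the stored samples are kept. The draws are made as follows.

- At a leaf, Z_q is the estimate and the draws are uniform.
- At a product gate, Z_q = Z_p Z_{p′}. A draw combines a uniformly chosen stored sample of p with an independently chosen one of p′.
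- At a union gate, give weight Z_p/N to each stored sample of p. Give weight Z_{p′}/N to each stored sample of p′ that is not in S_p. Then Z_q is the total weight, and we draw in proportion to weight.

In particular, every Z_q is positive.

Condition on all draws at gates before q. For items i, j at q, the moments of the multinomial distribution give

$$\mathbb E\,W(i)=U(i),\qquad \mathbb E\,[W(i)W(j)]\le U(i)U(j)+\frac{\mathbf 1[i=j]}{N}\sum_{j'\text{ at }q}U(i)U(j').\tag{1}$$

### First moment

A *frontier* is a set of items whose scopes are pairwise disjoint. Since scopes are nonempty, a frontier has at most one item at each gate. Write W(F) = Π_{i∈F} W(i). To *expand F at q* is to replace its item at q, if it has one, by that item's children. The result is again a frontier.

Fix y ∈ S. Let F_s = {(s,y)}, and let F_{q−1} be F_q expanded at q. Every item of F_q has the form (g, y|V_g) with g ≤ q, and F₀ = ∅.

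By (1), E W(F_q) equals E W(F_{q−1}) multiplied by either c_q or 1. Multiplying over q and summing over y gives

$$\mathbb E Z\ge(1-1/N)^s\,|S|.\tag{2}$$

### Second moment

Keep y and the F_q fixed. A *history* starts by choosing y′ ∈ S and setting G = {(s,y′)}. It then performs two steps for each q = s,…,1.

1. If G and F_q contain the same item at q, the history may *jump*. A jump replaces that item in G by any item at q. Jumping to the same item is allowed and counts as different from not jumping.
2. G is expanded at q.

The weight of a history or partial history is N^{−(number of jumps)}. Define

$$\Phi_q=\sum \text{weight}\cdot\mathbb E\,[W(F_q)W(G)],$$

where the sum is over partial histories that have processed the gates s,…,q+1, and G is the current frontier. Thus Φ_s = E[W(s,y)Z], and Φ₀ is the total weight of all histories.

Condition on the draws before q and apply (1) to a term of Φ_q. Replacing W by U at gate q gives the continuation without a jump. The extra sum in (1) appears exactly when F_q and G share their item at q, and it gives the continuations with a jump. At most two factors c_q arise. Hence

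$$\Phi_q\le(1+1/N)^2\,\Phi_{q-1}.\tag{3}$$

**Claim.** For each J ⊆ {1,…,s}, at most |S| histories jump at exactly the gates in J.

*Proof.* Along a history, maintain an assignment w to the scope of the root. Initially w = y′. At a jump to (q,z), overwrite w on V_q by z. Two invariants hold:

- (i) Every (g,z) ∈ G has z = w|V_g.
- (ii) If, for each item (g,z) ∈ G, we overwrite w on V_g by an arbitrary element of S_g, the result lies in S.

Both hold initially. A jump at q preserves them, because it changes w only on V_q, which is disjoint from the other scopes in G. Expansion clearly preserves (i). At an inner gate it preserves (ii), because elements of the children's sets yield an element of S_q. At a leaf it preserves (ii), because w|V_q ∈ S_q by (i). At the end G = ∅, so the final w lies in S.

Just before a jump at q, the frontiers G and F_q share their item at q. By (i), at that moment w|V_q = y|V_q. So we can undo the jump: read its target from w|V_q, then overwrite that block by y|V_q.

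Given J and the final w, undo the jumps in reverse order. This recovers every jump target and y′, and therefore the history. So the map from histories with jump set J to their final w ∈ S is injective. ∎

The claim gives Φ₀ ≤ |S| Σ_J N^{−|J|} = (1+1/N)ˢ|S|. Applying (3) and summing over y, we obtain

$$\mathbb E Z^2\le(1+1/N)^{3s}|S|^2\le(1+6s/N)\,|S|^2.$$

By (2), E Z ≥ (1−s/N)|S|. Therefore

$$\mathbb E\,(Z-|S|)^2\le\frac{8s}{N}|S|^2\le\frac{\varepsilon^2}{8}|S|^2.$$

By Markov's inequality, the relative error exceeds ε with probability at most 1/8.

### Implementation

Use medians to make all leaf estimates accurate simultaneously with probability at least 15/16. Rounding an estimate of an integer at most doubles its error, so integer estimates are available. Implement each of the sN draws within total variation distance 1/(16sN). By coupling, the total failure probability is at most 1/8 + 1/16 + 1/16 = 1/4.

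Let d_q be the number of gates in the subcircuit at q. The two subcircuits below a product gate are disjoint. By induction, N^{d_q}Z_q is an integer, and Z_q ≤ 2^{d_q+|V_q|} when the leaf estimates are accurate. So all numbers have polynomial length, and the algorithm can be clocked to run in polynomial time.

For a smooth DNNF there are at most s variables. Each of the sN samples costs Õ(s) to form and test. Each gate also needs a constant number of arithmetic operations on Õ(s)-bit numbers. The total is Õ(s³ε⁻²). ∎

## 4. The logic and the proof of Theorem 1

Let X be an r-ary relation variable. In this section q, p, p′, u, u′ and v denote r-tuples of first-order variables. The symbols σ, υ, ρ, γ, η, η₁ and η₂ denote arbitrary LFP formulas with no free relation variables. Additional first-order parameters are allowed throughout.

Write V_q for {u : σ(q,u)}. Conditions such as V_q = V_p ⊔ V_{p′} (disjoint union) abbreviate their first-order definitions from σ.

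A *leaf formula* has one of three forms.

- **Explicit:** ∀u ∈ V_q (X(u) ↔ η(q,u)).
- **M:** for i = 1, 2, the set X contains exactly one element of each class of the equivalence relation ∼ᵢ on V_q. Here u ∼ᵢ u′ means ∀v (ηᵢ(q,u,v) ↔ ηᵢ(q,u′,v)).
- **D:** |V_q| ≥ 2, and either X contains the two largest elements of V_q or ψ(X∩V_q, q) holds. Here ψ is any LFP formula with one free relation variable.

A formula of type M says that X∩V_q is a perfect matching of a bipartite multigraph. The left vertices are the classes of ∼₁, the right vertices are the classes of ∼₂, and each u ∈ V_q is an edge joining its two classes.

Let λ(X,q) be a finite disjunction of formulas γ(q) ∧ ℓ(X,q), where each ℓ is a leaf formula that is explicit or has a type in T. A *decomposable formula* is

$$\begin{aligned}\delta(X,q):={}&X\subseteq V_q\ \wedge\ \Big[\mathbf{lfp}_{R,q}\ \ V_q\ne\emptyset\ \wedge\ \Big(\lambda(X,q)\\&\quad\vee\ \exists p\,\big(\upsilon(q,p)\wedge V_q=V_p\wedge R(p)\big)\\&\quad\vee\ \exists p\,\exists p'\,\big(\rho(q,p,p')\wedge V_q=V_p\sqcup V_{p'}\wedge R(p)\wedge R(p')\big)\Big)\Big](q).\end{aligned}$$

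The logic **Dec(T)** is given by the grammar

$$\alpha::=\varphi\mid c\mid\alpha+\alpha\mid\alpha\cdot\alpha\mid\Sigma x.\,\alpha\mid\Pi x.\,\alpha\mid\Sigma X.\,\delta(X,q).$$

Here c ∈ ℕ, and φ is an LFP formula with no free relation variables. We also write Dec(T) for the class of functions defined by its sentences. The definition is purely syntactic, since the conditions on scopes are part of the formula.

**Proposition 6.** A function on ordered structures is in Dec(T) if and only if it reduces parsimoniously to #DC(T).

*Proof.* **From formulas to circuits.** Given a structure and values for the free variables of α, we build a circuit whose number of solutions is the value of α. We use induction on α. LFP formulas can be evaluated in polynomial time, so Lemma 5(3) handles every case except ΣX.δ(X,q).

In that case, evaluate all the formulas that do not involve X, and compile each ψ into Boolean circuits. Discard the tuples with empty scope. We are left with polynomially many nodes, leaves, scope-preserving steps q → p, and product rules q → (p,p′).

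Process the nodes in order of increasing scope size. For a node q, consider all nodes reachable from q by zero or more scope-preserving steps. Let S_q be the union of all leaves and all products S_p × S_{p′} attached to those nodes. The factors have strictly smaller scopes, so their gates already exist. An empty union is an empty leaf.

By induction on scope size, q belongs to the least fixed point exactly when the restriction of X to V_q is in S_q. Since δ also requires X ⊆ V_q, the value of ΣX.δ(X,q) is |S_q|. If V_q is empty, the value is 0.

**From reductions to formulas.** Suppose a polynomial-time reduction maps each structure to a circuit. Choose r so that, on structures of size n ≥ 2, the number nʳ bounds the numbers of gates, of variables, and of vertices in any leaf. Name these objects by r-tuples, preserving the order of the variables.

The following are polynomial-time queries:

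- the scopes, wires, gate types and root;
- the bits of the singleton leaves;
- "v is the i-th endpoint of edge u in leaf q";
- "the Boolean circuit of the dense leaf q accepts X".

By the Immerman–Vardi theorem, every polynomial-time query on ordered structures is LFP-definable [Imm]. Substituting these definitions gives a decomposable formula δ. The sentence Σq.(root(q) · ΣX.δ(X,q)) then counts the solutions.

Up to isomorphism there are finitely many structures of size one. Make root false on them, and add a summand φ·c for each. ∎

*Proof of Theorem 1.* Part (c) is Proposition 6. Part (b) follows from the grammar, Proposition 6 and Lemma 5(4).

For (a), the FPRAS comes from Theorem 3. Membership in TotP follows by the usual argument [PZ]. If the circuit has no solution, halt. Otherwise create one dummy path. On the other path, descend the prefix tree, and branch only when both extensions have solutions. Lemma 5 makes this polynomial, and there are #C+1 paths.

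For (d), we check each inclusion.

- Dec(T) includes the logic QFO(LFP), which captures FP [AMR, §4].
- Every function of ΣQSO(Σ₁[FO]) is a sum of polynomially many DNF counts (see Section 6). A DNF is a DNNF once inconsistent terms and repeated literals are removed.
- Every function of #RΣ₂ has a product reduction to #DNF [SST]. It is therefore a product of two functions in Dec(T).
- #CFG reduces parsimoniously to #DNNF. Use Chomsky normal form, encode letters in binary, and take one gate for each nonterminal and interval.
- #NFA, which is complete for SpanL [AJ], is a special case of #CFG.
- The span functions of [HL] count distinct output forests. Write forests as bracketed words, and take pairs (configuration, tree size) as nonterminals. This expresses each such function as a sum of polynomially many values of #CFG.
- #PerfectMatching needs one matching leaf, or an empty leaf if the graph has an isolated vertex.

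Finally, Section 6 shows that for each function in ΣQSO(Σ₁[FO]), every value on a structure of size n is either at most poly(n) or at least 2^{n−O(1)}. The function 2^{⌊√n⌋} is in FP and fails this condition, so the inclusion is strict. ∎

*Remark.* Perfect matchings in general graphs now have an FPRAS, due to OpenAI (see [LM]), and hence an almost uniform sampler [JVV]. So Theorem 3 also applies to such leaves. Nothing above depends on that result.

## 5. Proof of Theorem 2

For Dec ⊆ HA, take the solutions of the circuit from Proposition 6 as witnesses. Then apply Lemma 5(2) and Theorem 3.

For the converse, we turn approximate counts into a single dense leaf with the exact count. One half of the construction is arithmetic coding with approximate counts, an idea used for compression in [TVZ]. The other half selects a set of witnesses whose size is known exactly.

Fix x, let p = p(x), and let ν(u) be the number of witnesses with prefix u. Write ∅ for the empty prefix, and put κ = 1/(20(p+1)).

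**Lemma 7.** Suppose we are given a Boolean circuit that computes numbers e(u) with |e(u)−ν(u)| ≤ κν(u) for all |u| ≤ p. Then in polynomial time we can construct an empty or dense leaf with exactly ν(∅) solutions.

*Proof.* Witnesses can be recognized in polynomial time, so we may assume e(y) = ν(y) ∈ {0,1} when |y| = p. If e(∅) = 0, output an empty leaf.

Otherwise put μ = (1+κ)/(1−κ). For |u| < p we have

$$\mu^{-1}e(u)\le e(u0)+e(u1)\le\mu\,e(u).$$

Define integers

$$H(u)=\lfloor\mu^{\,p-|u|}e(u)\rfloor,\qquad L(u)=\lceil\mu^{\,|u|-p}e(u)\rceil.$$

They satisfy

$$H(u0)+H(u1)\le H(u),\qquad L(u)\le L(u0)+L(u1),\tag{4}$$

and H(y) = L(y) = ν(y) when |y| = p.

Let m = ⌊log₂ L(∅)⌋. Since μ ≤ 1+3κ, we have μ^{2p} ≤ exp(0.3) < 3/2. Hence

$$2^m\le L(\emptyset),\qquad H(\emptyset)\le\mu^{2p}L(\emptyset)<3\cdot2^m.$$

*Encoding the witnesses.* Give the empty prefix the integer interval [0, H(∅)). Within the interval of u, give the first H(u0) integers to u0 and the next H(u1) to u1. They fit by (4). Each witness y receives a single integer ι(y) < 3·2ᵐ, and ι is injective. Given an integer, one descent of the prefix tree finds its preimage or shows that it has none.

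*Selecting exactly 2ᵐ witnesses.* Define quotas by

$$Q(\emptyset)=2^m,\qquad Q(u0)=\min\{Q(u),L(u0)\},\qquad Q(u1)=Q(u)-Q(u0).$$

By (4) and induction, 0 ≤ Q(u) ≤ L(u). The quotas on each level sum to 2ᵐ. So exactly 2ᵐ strings of length p have quota 1, and all of them are witnesses. Each Q(y) is computable in polynomial time.

*The leaf.* Use m+2 variables. Identify the assignments that do not end in 11 with the integers in [0, 3·2ᵐ). Let B accept such an assignment exactly when it equals ι(y) for a witness y with Q(y) = 0. This is a polynomial-time test, so we can construct B.

The dense leaf has 2ᵐ solutions that end in 11, and ν(∅)−2ᵐ other solutions. ∎

**Proof of (a).** Amplify the FPRAS for ν so that it fails on any given prefix with probability at most 2^{−t−p−1}. Choose one random string and use it for all prefixes. There are fewer than 2^{p+1} prefixes, so with probability at least 1−2⁻ᵗ all the estimates are accurate. Hard-wire this string and apply Lemma 7. Clock the construction so that it always outputs an instance in polynomial time.

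**Proof of (b).** Take t larger than the encoding length of structures of size n. By a union bound, one random string works for all these structures. For n ≥ 2, store it in a built-in relation of sufficiently large fixed arity. Size one is handled by a finite table. The reduction is now deterministic on the expanded structures, and Proposition 6 applies.

**Proof of (c).** Given x, u and an integer a, consider the problem of distinguishing ν(u) ≥ a from ν(u) < (1−κ/2)a. This promise problem is in prBPP, so by hypothesis it has a deterministic polynomial-time algorithm.

That algorithm accepts a = 0 and rejects a = 2^{p+2}. Binary search finds an accepted a for which a+1 is rejected. Then (1−κ/2)a ≤ ν(u) ≤ a, so e(u) = a is accurate enough for Lemma 7. Proposition 6 gives f ∈ Dec({D}). ∎

*Remark.* The hypothesis of (c) is necessary for a deterministic reduction of all of HA to single dense or empty leaves. For a Boolean circuit B on m inputs, the function (2ᵐ+#B)⁷ is in Dec, and hence in HA. The number of variables of a dense leaf determines its count within a factor of 4. Since (5/4)⁷ > 4, such a reduction would distinguish acceptance probability at most 1/3 from at least 2/3. This gives prBPP = prP.

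## 6. Proof of Theorem 4

By [AMR, §§5.1–5.2], every function in K is defined by a sentence

$$\alpha=\sum_{i=1}^{m}\Sigma\bar X_i.\,\Sigma\bar x_i.\ \varphi_i,\qquad\varphi_i=\exists\bar y\,\theta_i,\tag{5}$$

with m = 1 for #Σ₁. Each θᵢ is a Boolean combination of atoms. In the case of Σ₁[FO], these atoms include first-order formulas without second-order variables. Let k ≥ 1 bound the number of occurrences of second-order atoms in each θᵢ.

Conjoining an existential formula to each φᵢ keeps α in the same class. Both parts of the proof use this fact.

### (a) Subtraction by one

Fix a structure. A *candidate* is a triple (i, ā, B̄), where ā and B̄ = (B₁, B₂, …) are values for x̄ᵢ and X̄ᵢ. It is a *solution* if it satisfies φᵢ. The value of α is the number of solutions. We use four notions for a candidate:

- its *size* is Σⱼ|Bⱼ|;
- its *shape* is (i, |B₁|, |B₂|, …);
- its *code* is ā, followed by the tuples of B₁ in increasing order, then those of B₂, and so on;
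- a *subcandidate* is obtained by deleting zero or more tuples from the Bⱼ.

Order the candidates first by size, then lexicographically by shape, then lexicographically by code. Call this linear order ≺. If d is a subcandidate of w, then d ⪯ w.

Suppose a solution exists, and let w* be the least one. As in [AMR], solutions can be made small. Fix a witness for ȳ, and delete every tuple not queried by a second-order atom of θᵢ. The result is still a solution. So w* has size at most k.

**Claim.** A solution w differs from w* if and only if there are candidates c and d, both of size at most k+1, such that

$$c\text{ is a solution},\qquad d\text{ is a subcandidate of }w,\qquad c\prec d.\tag{6}$$

*Proof.* If (6) holds, then c ≺ d ⪯ w, so w is not the least solution. Conversely, let w ≠ w* and take c = w*. If w has size at most k+1, take d = w. Otherwise take any subcandidate d of size exactly k+1. In both cases c ≺ d. ∎

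Condition (6) is existential. There are finitely many shapes of size at most k+1, so we take a disjunction over the shapes of c and d and quantify their codes existentially. For fixed shapes, the parts of (6) are expressed as follows.

- Being a code, and c ≺ d, are quantifier-free conditions on the order.
- "d is a subcandidate of (i, x̄ᵢ, X̄ᵢ)" is a conjunction of equalities and positive second-order atoms. It is false if d has an index other than i.
- "c is a solution" is the formula φ of c's summand with c's code substituted. Each atom Xⱼ(ū) becomes the disjunction of the equalities between ū and the tuples that the code lists for Bⱼ.

Conjoin the resulting formula to φᵢ, for each i. The new sentence is in the same class. It has exactly one solution fewer if α has a solution, and no solution otherwise. ∎

### (b) A complete problem implies FP = #P

Let g be defined by (5), and let 𝔄 be a structure of size n. For each pair (i, ā), ground φᵢ to a DNF D_{i,ā} whose variables are all ground atoms of X̄ᵢ. Its terms have at most k literals. These DNFs can be built in polynomial time, and

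$$g(\mathfrak A)=\sum_{i,\bar a}\#D_{i,\bar a}.$$

Call 𝔄 *light* if no summand with a second-order variable has a solution. This can be tested in polynomial time. If 𝔄 is light, then g(𝔄) is polynomially bounded and computable in polynomial time. Otherwise some DNF on at least n variables has a consistent term, so

$$g(\mathfrak A)\ge2^{\,n-k}.\tag{7}$$

This is the gap used in the proof of Theorem 1(d).

**Removing a constant fraction of the count.** Choose one consistent term from each satisfiable D_{i,ā}. Let a be the sum, over these DNFs, of the number of assignments satisfying the chosen term. Then a is computable in polynomial time, and a ≥ 2⁻ᵏg(𝔄).

Expand 𝔄 to a structure 𝔄′ with new relations P_{ij}(x̄ᵢ,ū) and N_{ij}(x̄ᵢ,ū). They list the positive and the negative Xⱼ-literals of the chosen terms. Obtain α′ from α by conjoining to each φᵢ the formula

$$\bigvee_j\exists\bar u\,\Big(\big(P_{ij}(\bar x_i,\bar u)\wedge\neg X_j(\bar u)\big)\vee\big(N_{ij}(\bar x_i,\bar u)\wedge X_j(\bar u)\big)\Big).$$

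It says that the chosen term is false. So α′ is a fixed sentence defining a function h ∈ K, and

$$h(\mathfrak A')=g(\mathfrak A)-a\le(1-2^{-k})\,g(\mathfrak A).$$

**Iterating.** Suppose g is complete for K under product reductions, which include parsimonious ones. Apply the reduction from h to g. From 𝔄 we obtain, in polynomial time, numbers a, b ∈ ℕ and a structure 𝔅 with

$$g(\mathfrak A)=a+b\,g(\mathfrak B).$$

If b ≠ 0, then g(𝔅) ≤ (1−2⁻ᵏ)g(𝔄).

Start from a non-light input 𝔄₀, and repeat this step until b = 0 or the structure is light. Structures of value 0 are light, so there are O(1+log g(𝔄₀)) steps. This is polynomial in the input size.

The structures cannot keep growing. By (7), every non-light structure encountered has at most k+log₂ g(𝔄₀) elements, and its signature is fixed. So every step takes time polynomial in the original input, and the last structure has polynomial size.

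Substituting back computes g(𝔄₀). Hence g ∈ FP, and so K ⊆ FP. But #3DNF belongs to #Σ₁ [SST] and is #P-hard under Turing reductions. Therefore FP = #P.

### (b) FP = #P implies a complete problem

Consider the #Σ₁ function

$$g=\Sigma X.\,\Sigma x_1.\,\Sigma x_2.\ \exists y\,\big(E(x_1,x_2,y)\wedge X(y)\big).$$

On n elements, its value is a sum of n² numbers. By choosing E, we can make each of them any number of the form 2ⁿ−2ʲ with 0 ≤ j ≤ n. We show how to realize any v ∈ ℕ, given in binary, in polynomial time.

For v ≤ 1, use n = 1. For 2 ≤ v ≤ 12, use n = 2, with four summands from {0,2,3}. For 13 ≤ v ≤ 23, use n = 3, with nine summands from {0,4,6,7}.

For v ≥ 24, choose n ≥ 3 with n2ⁿ ≤ v < (n+1)2ⁿ⁺¹. Then v ≤ n²(2ⁿ−1). So d = n²2ⁿ−v satisfies

$$n^2\le d\le(n^2-n)\,2^n.$$

Write d as ⌊d/2ⁿ⌋ copies of 2ⁿ plus at most n smaller powers of two. This uses at most n² terms. Split terms into halves until there are exactly n², which is possible because d ≥ n². If the terms are 2^{j₁},…,2^{j_{n²}}, then v = Σ_ℓ (2ⁿ−2^{j_ℓ}), as required.

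If FP = #P, every f ∈ K reduces parsimoniously to g: compute the value of f and realize it. ∎
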